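\documentclass[10pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\r{\mathbb{R}}
\def\eps{\varepsilon}
\def\cJ{\mathcal{J}}
\def\cN{\mathcal{N}}

\title{The optimal range of exponents for competitive Brezis--Nirenberg systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the coupling exponents for which the competitive critical system \eqref{eq:system} has a ground state for all admissible coefficients. In dimension $N\geq5$ there is no restriction, for $N=4$ all exponents must equal $2$, and for $N=3$ all must exceed $2$. For two equations in dimension four with small linear terms, we find the exact ratio of these terms that separates existence from nonexistence. We also show that, for any unequal exponents in dimension four, a sign-changing solution may have lower energy than every positive one.
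\end{abstract}

\section{Introduction}

This paper concerns the critical system
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u_i+\kappa_iu_i=\mu_i|u_i|^{2^*-2}u_i+\sum\limits_{j\neq i}\lambda_{ij}\beta_{ij}|u_j|^{\alpha_{ij}}|u_i|^{\beta_{ij}-2}u_i,\\
u_i\in H^1_0(\Omega),\qquad i=1,\ldots,M,
\end{cases}
\end{equation}
in a bounded domain $\Omega\subset\r^N$, with $N\geq3$, $M\geq2$ and $2^*=\frac{2N}{N-2}$. The coefficients satisfy $\kappa_i>-\lambda_1(\Omega)$, $\mu_i>0$ and $\lambda_{ij}=\lambda_{ji}<0$, where $\lambda_1(\Omega)$ is the first Dirichlet eigenvalue. The exponents satisfy $\alpha_{ij}=\beta_{ji}>1$ and $\alpha_{ij}+\beta_{ij}=2^*$.

A solution is \emph{fully nontrivial} if none of its components vanishes identically. It is \emph{positive} if, in addition, all components are nonnegative. Fully nontrivial solutions lie in the Nehari set $\cN$ of the energy $\cJ$; see Section \ref{sec:setting}. By a \emph{ground state} we mean a minimizer of $\cJ$ on $\cN$. A ground state solves \eqref{eq:system} and has least energy among the fully nontrivial solutions.

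Let
$$S(\kappa):=\inf\Big\{\int_\Omega(|\nabla v|^2+\kappa v^2):v\in H^1_0(\Omega),\ \int_\Omega|v|^{2^*}=1\Big\}.$$
Then $S:=S(0)$ is the Sobolev constant. Set $\lambda_*:=\max\{\lambda\geq0:S(-\lambda)=S\}$. By \cite{bn}, $\lambda_*=0$ if $N\geq4$, and $0<\lambda_*<\lambda_1(\Omega)$ if $N=3$. We call the coefficients \emph{admissible} if $\kappa_i<-\lambda_*$ for every $i$.

Clapp and Szulkin \cite[Theorem 1.3]{cs} obtained a positive ground state for admissible coefficients in $\mathcal C^2$-domains in three cases: $N\geq6$; $N=5$ and all $\beta_{ij}\geq\frac43$; $N=4$ and all $\beta_{ij}=2$. The natural question is whether these restrictions are needed. We answer it in every dimension, starting with existence.

\begin{theorem}\label{thm:existence}
Let $\Omega$ be any bounded domain, and assume that
\begin{equation}\label{eq:E}
N\geq5,\quad\text{or}\quad N=4\text{ and all }\beta_{ij}=2,\quad\text{or}\quad N=3\text{ and all }\beta_{ij}>2.
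\end{equation}
Then \eqref{eq:system} has a positive ground state if and only if the coefficients are admissible.
\end{theorem}

For equal exponents $\alpha_{ij}=\beta_{ij}=2^*/2$ and smooth domains, see Chen and Zou \cite{cz1,cz2} for two equations, Tavares, You and Zou \cite{tyz} for $N\geq5$, and Liu, You and Zou \cite{lyz} for $N=3$. Fan, Giaretto and Soave \cite{fgs} recently treated a system in which three or more components interact through a single product. They obtain existence for $N=5,6$ and, under additional conditions, for $N=3,4$. Like them, we tie the truncation radius of a bubble to its scale. For $N\geq5$ we also cut a hole in the other components, and this removes the bound $\frac43$.

The next result shows that \eqref{eq:E} cannot be relaxed.

\begin{theorem}\label{thm:nonexistence}
Assume that, for some $i\neq j$, either $N=3$ and $\beta_{ij}\leq2$, or $N=4$, $\beta_{ij}<2$ and $\partial\Omega$ is of class $\mathcal C^2$. Fix $\mu_1,\ldots,\mu_M$, and fix $\lambda_{il}$ and $\kappa_l<-\lambda_*$ for all $l\neq i$. Then there is $\eta>0$ such that \eqref{eq:system} has no ground state if
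$$\kappa_i>-\lambda_*-\eta\qquad\text{and}\qquad|\lambda_{lm}|<\eta\quad\text{for all distinct }l,m\neq i.$$
\end{theorem}

The last condition is void if $M=2$. Together, the two theorems say that \emph{in a $\mathcal C^2$-domain, the system has a ground state for all admissible coefficients if and only if \eqref{eq:E} holds.}

In dimension four we can locate the transition from existence to nonexistence. Set
$$\theta_{ij}:=1-\frac{2}{\max\{\alpha_{ij},\beta_{ij}\}}\in\Big[0,\frac13\Big).$$

\begin{theorem}\label{thm:ratio}
Let $N=4$, let $\partial\Omega$ be of class $\mathcal C^2$, and fix the $\mu_i$'s and the $\lambda_{ij}$'s. For each $\eta>0$ there is $\kappa_0>0$ such that the following hold for admissible coefficients.
\begin{itemize}
\item[$(a)$] If $|\kappa_i|<\kappa_0$ for all $i$ and $\kappa_i/\kappa_j\geq\theta_{ij}+\eta$ for all $i\neq j$, then \eqref{eq:system} has a positive ground state.
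\item[$(b)$] If there is $j$ such that $\kappa_j\geq-\lambda_1(\Omega)+\eta$, and $|\kappa_i|<\kappa_0$ and $\kappa_i/\kappa_j\leq\theta_{ij}-\eta$ for all $i\neq j$, then \eqref{eq:system} has no ground state.
\end{itemize}
\end{theorem}

So, for $M=2$, the set of pairs $(\kappa_1,\kappa_2)$ with a ground state is asymptotic at the origin to the cone $\theta_{12}<\kappa_1/\kappa_2<1/\theta_{12}$. This cone is independent of $\Omega$, $\mu_i$ and $\lambda_{12}$.

When there is no ground state, one may still hope for a positive solution with least energy among the fully nontrivial ones, which is the literal conclusion of \cite[Theorem 1.3]{cs}. This fails as well.

\begin{theorem}\label{thm:nodal}
Let $N=4$, $M=2$ and $\alpha_{12}\neq\beta_{12}$. There are a smooth bounded convex domain and admissible coefficients for which \eqref{eq:system} has a fully nontrivial solution whose energy is strictly smaller than that of every positive solution.
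\end{theorem}

We do not decide whether positive solutions of higher energy exist in these cases. The borderline ratio in Theorem \ref{thm:ratio}, and the ratios it does not cover when $M\geq3$, also remain open.

In Section \ref{sec:setting} we derive some energy estimates in the framework of \cite{cs}. Section \ref{sec:four} describes a concentrating component in dimension four and bounds from below its interaction with the other components. The four theorems are proved in Section \ref{sec:proofs}.

\section{The variational setting}\label{sec:setting}

We write $p:=2^*$ and $|\cdot|_q$ for the $L^q$-norm, and we extend functions in $H^1_0(\Omega)$ by zero. The letters $c,C$ denote positive constants. Set
$$\|v\|_i^2:=\int_\Omega(|\nabla v|^2+\kappa_iv^2),\qquad T_i(u):=\sum_{j\neq i}|\lambda_{ij}|\beta_{ij}\int_\Omega|u_j|^{\alpha_{ij}}|u_i|^{\beta_{ij}}.$$
The energy and the Nehari set are
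\begin{gather*}
\cJ(u):=\sum_i\Big(\frac12\|u_i\|_i^2-\frac{\mu_i}p|u_i|_p^p\Big)+\frac12\sum_{i\neq j}|\lambda_{ij}|\int_\Omega|u_j|^{\alpha_{ij}}|u_i|^{\beta_{ij}},\\
\cN:=\{u\in H^1_0(\Omega)^M:u_i\neq0\text{ and }\|u_i\|_i^2+T_i(u)=\mu_i|u_i|_p^p\text{ for all }i\}.
\end{gather*}
On $\cN$ we have $N\cJ(u)=\sum_i\|u_i\|_i^2$. Let $E:=N\inf_\cN\cJ$, and let $\widehat E_i$ be the same quantity for the system obtained by deleting the $i$-th component. Set
$$E_i:=\mu_i^{-\frac{N-2}2}S(\kappa_i)^{\frac N2},\qquad b_i:=\mu_i^{-\frac{N-2}2}S^{\frac N2}.$$
The definition of $S(\kappa_i)$ gives
\begin{equation}\label{eq:sobolev}
\|u_i\|_i^2\geq S(\kappa_i)|u_i|_p^2=E_i^{\frac2N}\big(\|u_i\|_i^2+T_i(u)\big)^{1-\frac2N}\qquad\text{for }u\in\cN.
\end{equation}
In particular, $\|u_i\|_i^2\geq E_i$.

We use two consequences of \cite[Theorems 3.3 and 3.4]{cs} and Ekeland's principle, valid for $N\geq3$ in any bounded domain. If $u$ is a ground state, then $(|u_1|,\ldots,|u_M|)$ is one too, and both solve \eqref{eq:system}. Moreover, $\cJ$ has a minimizing sequence in $\cN$ along which $\cJ'\to0$.

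We also recall from \cite{bn} that, if $S(\kappa)<S$, every nonnegative minimizing sequence for $S(\kappa)$ has a subsequence converging in $H^1_0(\Omega)$ to a minimizer that is positive in $\Omega$. The bubbles
$$U_{\eps,\xi}(x):=(N(N-2))^{\frac{N-2}4}\Big(\frac{\eps}{\eps^2+|x-\xi|^2}\Big)^{\frac{N-2}2}$$
satisfy $-\Delta U_{\eps,\xi}=U_{\eps,\xi}^{p-1}$ and $|U_{\eps,\xi}|_p^p=S^{N/2}$.

\begin{lemma}\label{lem:relaxed}
If $0<\|v_i\|_i^2\leq\mu_i|v_i|_p^p-T_i(v)$ for all $i$, then $E\leq\sum_i\|v_i\|_i^2$.
\end{lemma}

\begin{proof}
Since $\mu_i|v_i|_p^p>T_i(v)$ for all $i$, the function $s\mapsto\cJ(s_1v_1,\ldots,s_Mv_M)$ attains its maximum on $(0,\infty)^M$, by \cite[Lemma 2.1]{cs}. At the maximum, $(s_1v_1,\ldots,s_Mv_M)\in\cN$. If $s_i$ is the largest coordinate, then
$$s_i^2\|v_i\|_i^2\geq s_i^p\big(\mu_i|v_i|_p^p-T_i(v)\big)\geq s_i^p\|v_i\|_i^2.$$
So all coordinates are at most $1$.
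\end{proof}

\begin{lemma}\label{lem:test}
Let $(u_1,\ldots,u_{M-1})$ belong to the Nehari set of the system without the last component. Let $v_j,w\in H^1_0(\Omega)$ satisfy $|v_j|\leq|u_j|$ and $|w|_p=1$, and set
$$R:=\sum_{j<M}\Big[\big(\|v_j\|_j^2-\|u_j\|_j^2\big)^++|u_j|_p^p-|v_j|_p^p+\int_\Omega|v_j|^{\alpha_{Mj}}|w|^{\beta_{Mj}}\Big].$$
If $R\leq c$, then
$$E\leq\sum_{j<M}\|u_j\|_j^2+b_M\big(\|w\|_M^2/S\big)^{N/2}+CR.$$
The constants depend on $u_j$, $w$ and $\kappa_i$ only through upper bounds for $\|u_j\|_j$, $\|w\|_M$ and $1/S(\kappa_i)$.
\end{lemma}

\begin{proof}
Let $v_M$ be the positive multiple of $w$ with $\|v_M\|_M^2=\mu_M|v_M|_p^p$. This common value is $a_M:=b_M(\|w\|_M^2/S)^{N/2}$. Set $a_j:=\|u_j\|_j^2$ for $j<M$. For every $i$ we have $a_i\geq E_i$ and
$$\|v_i\|_i^2\leq a_i+CR,\qquad\mu_i|v_i|_p^p-T_i(v)\geq a_i-CR.$$
Hence Lemma \ref{lem:relaxed} applies to $sv$ for some scalar $s=1+O(R)$.
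\end{proof}

Part $(c)$ of the next lemma is a form of \cite[Lemma 4.10]{cs}.

\begin{lemma}\label{lem:levels}
\begin{itemize}
\item[$(a)$] $E\leq\widehat E_i+b_i$ for every $i$.
\item[$(b)$] If $u$ is a ground state, then $\|u_i\|_i^2\leq b_i$ and
\begin{equation}\label{eq:excess}
S|u_i|_p^2-\|u_i\|_i^2\geq c\,\big(b_i-\|u_i\|_i^2+T_i(u)\big),
\end{equation}
where $c$ depends only on $N$, $\mu_i$ and a positive lower bound for $S(\kappa_i)$.
\item[$(c)$] If $E<\widehat E_i+b_i$ for every $i$, then there is a positive ground state.
\end{itemize}
\end{lemma}

\begin{proof}
$(a):$ Apply Lemma \ref{lem:test} with $v_j=u_j$ to a sequence of normalized truncated bubbles $w\rightharpoonup0$. Then $\|w\|_M^2\to S$ and $R\to0$.

$(b):$ Lemma \ref{lem:relaxed} gives $\sum_{j\neq i}\|u_j\|_j^2\geq\widehat E_i$. So $a:=\|u_i\|_i^2\leq b_i$, by $(a)$. Let $F(s,t):=s^{2/N}t^{1-2/N}$. The left-hand side of \eqref{eq:excess} equals $F(b_i,a+T_i(u))-F(a,a)$. By \eqref{eq:sobolev}, these arguments lie in a compact subset of $(0,\infty)^2$, so the mean value theorem gives \eqref{eq:excess}.

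$(c):$ Let $(u^n)$ be a minimizing sequence in $\cN$ with $\cJ'(u^n)\to0$ and $u^n\rightharpoonup u$. Then $u$ solves \eqref{eq:system}. Let $I:=\{i:u_i=0\}$. For $i\in I$ we have $|u_i^n|_2\to0$ and $\|u^n_i\|_i^2\leq\mu_i|u_i^n|_p^p$, so $\liminf\|u_i^n\|_i^2\geq b_i$. The components $u_j$, $j\notin I$, form an element of the Nehari set of a subsystem. If $k\in I$, repeated use of $(a)$ yields
$$E\geq\sum_{j\notin I}\|u_j\|_j^2+\sum_{i\in I}b_i\geq\widehat E_k+b_k,$$
contrary to the assumption. Hence $u\in\cN$, and $u$ is a ground state.
\end{proof}

Finally, we record a standard consequence of Moser iteration.

\begin{lemma}\label{lem:moser}
For each $\Lambda>0$ there is $\eps_0>0$ with the following property. If $z\in H^1(B_{2r})$ is nonnegative, $-\Delta z\leq\Lambda(z+z^{p-1})$ and $|z|_{L^p(B_{2r})}\leq\eps_0$, then $\sup_{B_r}z\leq C(N,\Lambda,r)|z|_{L^2(B_{2r})}$. In particular, a sequence of nonnegative subsolutions in $\r^N$ that converges in $L^p(\r^N)$ is uniformly bounded.
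\end{lemma}

The lemma applies to the components of a positive solution, extended by zero. They are therefore bounded, and of class $\mathcal C^1$ in $\Omega$.

\section{On concentrating components in dimension four}\label{sec:four}

In this section $N=4$, $\partial\Omega$ is of class $\mathcal C^2$ and the coefficients are admissible. We work with sequences and omit the index. The notation $X\leq\eps^{a-o(1)}$ means that, for each $\eta>0$, eventually $X\leq\eps^{a-\eta}$. Lower bounds are read in the same way.

Let $\delta(x):=\operatorname{dist}(x,\r^4\smallsetminus\Omega)$, and let $G_j$ be the inverse of $-\Delta+\kappa_j$ with Dirichlet conditions. Since $\kappa_j<0$, the usual lower bound for the Green function of $-\Delta$ (see \cite[Lemma 3.2]{bc}) gives
\begin{equation}\label{eq:hopf}
G_jf\geq c(\Omega)\,\delta\int_\Omega f\delta\qquad\text{for }f\geq0.
\end{equation}
Write the Green function of $-\Delta$ as a multiple of $|x-y|^{-2}-H(x,y)$. Set $\phi(x):=H(x,x)$, $\phi_0:=\min_\Omega\phi>0$ and
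$$e(\kappa):=\exp(-2\phi_0/|\kappa|).$$
Let $PU_{\eps,\xi}\in H^1_0(\Omega)$ solve $-\Delta PU_{\eps,\xi}=U_{\eps,\xi}^3$. We need two expansions from \cite[Theorems 1.1 and 2.1]{fkk}. The first is
\begin{equation}\label{eq:fkk1}
S-S(\kappa)=e(\kappa)^{2+o(1)}\qquad\text{as }\kappa\to0^-.
\end{equation}
The second says that, if $\xi\in\Omega$ is fixed, $\eps\to0$ and $|\kappa\ln\eps|$ stays bounded, then $w:=PU_{\eps,\xi}/|PU_{\eps,\xi}|_4$ satisfies
\begin{equation}\label{eq:fkk2}
\int_\Omega(|\nabla w|^2+\kappa w^2)=S+c_0\eps^2\big(2\phi(\xi)-|\kappa\ln\eps|+o(1)\big),\qquad c_0>0.
\end{equation}

We also note that
\begin{equation}\label{eq:boundary}
\frac{t\,\eps}{\eps+\delta(\xi)}\leq C|\nabla(v-tU_{\eps,\xi})|_2\qquad\text{for }v\in H^1_0(\Omega),\ t,\eps>0,\ \xi\in\r^4.
\end{equation}
Indeed, let $r:=\eps+\delta(\xi)$, and let $y\notin\Omega$ be nearest to $\xi$. The set $B_r(y)\smallsetminus\Omega$ has measure at least $cr^4$, and on it $v=0$ and $U_{\eps,\xi}\geq c\eps r^{-2}$. So \eqref{eq:boundary} follows from Sobolev's inequality.

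\begin{lemma}\label{lem:profile}
Consider a sequence of positive ground states $u$, with $\mu_i$ fixed and $\kappa_i\to0$. There are $\eps\to0$, $\xi\in\Omega$ and $t\to\mu_i^{-1/2}$ such that
\begin{itemize}
\item[$(a)$] $|\nabla(u_i-tU_{\eps,\xi})|_2^2+|u_i|_2^2+T_i(u)+\big(b_i-\|u_i\|_i^2\big)\leq C\eps^2|\ln\eps|$,
\item[$(b)$] $\delta(\xi)\geq c|\ln\eps|^{-1/2}$,
\item[$(c)$] $c\eps\leq|u_i|_2\leq e(\kappa_i)^{1-o(1)}$ and $\int_\Omega u_i^3\delta\geq\eps^{1+o(1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $d:=|\nabla u_i|_2^2-S|u_i|_4^2>0$. Inequality \eqref{eq:excess} reads
\begin{equation}\label{eq:deficit}
d+c\big(b_i-\|u_i\|_i^2+T_i(u)\big)\leq|\kappa_i||u_i|_2^2.
\end{equation}
Hence $d\to0$ and $|\nabla u_i|_2^2\to b_i$. By the Bianchi--Egnell inequality \cite{be}, we may write $u_i=tU_{\eps,\xi}+z$ with $|\nabla z|_2^2\leq Cd$. As $u_i\geq0$, we have $t\to\mu_i^{-1/2}$. By \eqref{eq:boundary}, $\xi\in\Omega$ and $\eps\to0$. Now
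$$|u_i|_2^2\leq C\eps^2|\ln\eps|+Cd.$$
Inserting this in \eqref{eq:deficit} and absorbing the term $C|\kappa_i|d$ gives $(a)$. Then $(b)$ follows from \eqref{eq:boundary}.

For $q=2,3$, H\"older's inequality gives
$$|u_i|_{L^q(B_\eps(\xi))}\geq(c-C|z|_4)\,\eps^{\frac4q-1}.$$
Together with $(b)$, this proves the lower bounds in $(c)$. For the upper bound, fix $\eta>0$. Since $\|u_i\|_i^2\leq S|u_i|_4^2$, the definition of $S((1+\eta)\kappa_i)$ yields
$$\eta|\kappa_i||u_i|_2^2\leq\big(S-S((1+\eta)\kappa_i)\big)|u_i|_4^2.$$
Now use \eqref{eq:fkk1} and let $\eta\to0$.
\end{proof}

For a positive solution $u$, set
\begin{equation}\label{eq:splitting}
f_j:=\sum_{l\neq j}|\lambda_{jl}|\beta_{jl}u_l^{\alpha_{jl}}u_j^{\beta_{jl}-1},\qquad\widetilde u_j:=G_j(\mu_ju_j^3),\qquad h_j:=G_jf_j.
\end{equation}
Then $u_j=\widetilde u_j-h_j$. The function $u_j$ may vanish on open sets when the coupling is sublinear (see \cite{tvy}), but $\widetilde u_j$ obeys \eqref{eq:hopf}. The next lemma controls their difference. It rests on the duality between the Sobolev inequality and its integral form; compare \cite{dj}.

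\begin{lemma}\label{lem:dual}
If $u$ is a positive solution and $\|u_j\|_j^2\leq\frac98E_j$, then $\|h_j\|_j^2\leq2(\|u_j\|_j^2-E_j)$.
\end{lemma}

\begin{proof}
Set $X:=\mu_j|u_j|_4^4=\|u_j\|_j^2+T_j(u)$ and $Y:=T_j(u)+\|h_j\|_j^2$. Since $\int f_ju_j=T_j(u)$, we have $\|\widetilde u_j\|_j^2=X+Y$. On the other hand,
$$\|\widetilde u_j\|_j^2=\mu_j\int_\Omega u_j^3\widetilde u_j\leq\mu_jS(\kappa_j)^{-1/2}|u_j|_4^3\|\widetilde u_j\|_j.$$
Hence $X+Y\leq E_j^{-1/2}X^{3/2}$. Squaring gives $X-E_j\geq2E_jY/X$. By \eqref{eq:sobolev}, $X\leq\|u_j\|_j^4/E_j\leq\frac43E_j$. Therefore
$$\|u_j\|_j^2-E_j\geq\tfrac32Y-T_j(u)\geq\tfrac12Y.\qedhere$$
\end{proof}

The following lemma is the source of the number $\theta_{ij}$.

\begin{lemma}\label{lem:overlap}
Let $\alpha,\beta>1$ with $\alpha+\beta=4$. Let $\eps\to0$ and $\xi\in\Omega$, let $t$ converge to a positive limit, and let $v,z\geq0$ satisfy
$$|v-tU_{\eps,\xi}|_4\leq\eps^{1-o(1)},\qquad\int_\Omega z^\alpha v^\beta\leq\eps^{2-o(1)},\qquad\delta(\xi)\geq\eps^{o(1)}.$$
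\begin{itemize}
\item[$(a)$] If $\sigma,\tau\in(0,1)$ and $z\geq\eps^\sigma$ on a subset of $B_{\eps^\tau}(\xi)$ of at least half its measure, then
$$4\tau+\sigma\alpha+(1-2\tau)\beta\geq2.$$
\item[$(b)$] If $\sigma_0\in[0,1)$ and $z\geq\eps^{\sigma_0+o(1)}\delta-h$ in $\Omega$, with $|h|_4\leq\eps^{1-o(1)}$, then $\sigma_0\geq1-2/\max\{\alpha,\beta\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho:=\eps^\tau$ and $B:=B_\rho(\xi)$. Eventually $B\subset\Omega$, and $\delta\geq\eps^{o(1)}$ on $B$.

$(a):$ On $B$ we have $tU_{\eps,\xi}\geq2c\eps\rho^{-2}$. By Chebyshev's inequality, the set where $|v-tU_{\eps,\xi}|>c\eps\rho^{-2}$ has measure at most $\eps^{-o(1)}\rho^8=o(\rho^4)$. Hence
$$\eps^{2-o(1)}\geq\int_Bz^\alpha v^\beta\geq c\rho^4\eps^{\sigma\alpha}(\eps\rho^{-2})^\beta,$$
and we compare exponents.

$(b):$ Let $\sigma_0<\sigma<1$ and $0<\tau<1-\sigma$. The set $\{h>\eps^\sigma\}$ has measure at most $\eps^{4-4\sigma-o(1)}=o(\rho^4)$. Outside this set, $z\geq\eps^\sigma$ on $B$. So $(a)$ applies. Letting $\tau\to0$ and $\tau\to1-\sigma$ gives, respectively,
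$$\sigma\alpha+\beta\geq2\qquad\text{and}\qquad\alpha+\sigma\beta\geq2.$$
These say that $\sigma\geq1-2/\alpha$ and $\sigma\geq1-2/\beta$. Let $\sigma\to\sigma_0$.
\end{proof}

\section{Existence and nonexistence}\label{sec:proofs}

\subsection{Systems with a ground state}

\begin{lemma}\label{lem:strict}
Assume that \eqref{eq:E} holds, that the coefficients are admissible, and that the system without the last component has a positive ground state $(u_1,\ldots,u_{M-1})$. Then $E<\widehat E_M+b_M$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:test}. Let $\chi$ be a smooth radial function with $0\leq\chi\leq1$, $\chi=1$ on $B_1(0)$ and $\chi=0$ outside $B_2(0)$.

\emph{Case $N\geq5$.} We may assume that $0\in\Omega$. Set $\rho:=\eps^{7/10}$ and $r:=\eps^{3/10}$. Let $w$ be the $L^p$-normalization of $\chi(\cdot/r)U_{\eps,0}$, and let $v_j:=(1-\chi(\cdot/\rho))u_j$. The estimates of \cite{bn}, rescaled by $r$, give
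$$\|w\|_M^2\leq S+C(\eps/r)^{N-2}-c\eps^2\leq S-c\eps^2+O(\eps^{21/10}).$$
Since $u_j$ is of class $\mathcal C^1$ near $0$, the terms of $R$ not involving $w$ are $O(\rho^{N-2})=O(\eps^{21/10})$. With $\alpha:=\alpha_{Mj}$ and $\beta:=\beta_{Mj}$,
\begin{align*}
\int_\Omega v_j^\alpha w^\beta&\leq C\eps^{\frac{N-2}2\beta}\int_\rho^{2r}s^{N-1-(N-2)\beta}\,ds\\
&\leq C|\ln\eps|\Big(\eps^{\frac{3N}{10}+\frac{N-2}5\beta}+\eps^{\frac{3N}{10}+\frac{N-2}5\alpha}\Big),
\end{align*}
where we used $(N-2)(\alpha+\beta)=2N$. As $\alpha,\beta>1$, both exponents exceed $\frac{5N-4}{10}\geq\frac{21}{10}$. So $R=O(\eps^{21/10})$, and the claim follows.

\emph{Case $N=4$.} The continuous function $y:=(\sum_ju_j^2)^{1/2}\in H^1_0(\Omega)$ has infimum $0$ in $\Omega$. Otherwise, truncating $y$ would produce a positive constant in $H^1_0(\Omega)$. So, given $\eta>0$, there is a ball $B_{2r}(\xi)\Subset\Omega$ on which $y^2\leq\eta$. Let $w$ be the normalization of $\chi((\cdot-\xi)/r)U_{\eps,\xi}$, and let $v_j:=u_j$. Then $R\leq\eta|w|_2^2$. By \cite{bn}, $|\nabla w|_2^2=S+O(\eps^2)$ and $|w|_2^2\geq c\eps^2|\ln\eps|$. Hence
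$$E\leq\widehat E_M+b_M-\big(b_M|\kappa_M|/S-C\eta\big)|w|_2^2+O(\eps^2),$$
with $C$ independent of $\eta$. Take first $\eta$ and then $\eps$ small.

\emph{Case $N=3$.} By density, the inequality $S(\kappa_M)<S$ also holds for some smooth domain $\Omega'\Subset\Omega$. Let $G$ be the Green function of $-\Delta+\kappa_M$ in $\Omega'$. By Druet's theorem \cite{d}, this inequality implies that the continuous function $G(x,y)-\frac1{4\pi|x-y|}$ is positive at some point $(\xi,\xi)$. So it is at least $c>0$ on $B\times B$, for a small ball $B$ centered at $\xi$. Set $U:=U_{\eps,\xi}$ and
$$z:=\int_BG(\cdot,y)U(y)^5\,dy\in H^1_0(\Omega').$$
Then $0\leq z\leq CU$ and
$$\|z\|_M^2=\int_BU^5z\geq S^{3/2}-2\int_{\r^3\smallsetminus B}U^6+c\Big(\int_BU^5\Big)^2\geq S^{3/2}+c\eps.$$
H\"older's inequality gives $\|z\|_M^2\leq S^{5/4}|z|_6$. Thus $w:=z/|z|_6$ satisfies $w\leq CU$ and $\|w\|_M^2\leq S^{5/2}/\|z\|_M^2\leq S-c\eps$. With $v_j:=u_j$,
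$$R\leq C\sum_j\int_\Omega U^{\beta_{Mj}}\leq C|\ln\eps|\sum_j\eps^{\frac12\min\{\alpha_{Mj},\beta_{Mj}\}}=o(\eps),$$
because all exponents exceed $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
For admissible coefficients we use induction on $M$, as in \cite{cs}. The case of one equation is in \cite{bn}. The induction step follows from Lemma \ref{lem:strict}, applied to each index in turn, and Lemma \ref{lem:levels}$(c)$.

Conversely, suppose that $\kappa_i\geq-\lambda_*$ and that $u$ is a positive ground state. Then $E_i=b_i$. By \eqref{eq:sobolev} and Lemma \ref{lem:levels}$(b)$, $T_i(u)=0$ and $u_i/|u_i|_p$ attains $S(\kappa_i)$. Hence $u_i>0$ in $\Omega$. Since the other components are nontrivial, this contradicts $T_i(u)=0$. This argument is valid for all exponents.
\end{proof}

\subsection{Systems without a ground state}

\begin{proof}[Proof of Theorem \ref{thm:nonexistence}]
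We have just excluded $\kappa_i\geq-\lambda_*$. So, if the theorem fails, there is a sequence of positive ground states $u$ with $\kappa_i\uparrow-\lambda_*$ and $\lambda_{lm}\to0$ for $l,m\neq i$. Set $v:=u_i$, $\alpha:=\alpha_{ij}$ and $\beta:=\beta_{ij}$.

Applying Lemma \ref{lem:relaxed} to slightly enlarged multiples of the scalar ground states gives $\limsup\widehat E_i\leq\sum_{l\neq i}E_l$. Moreover, $E\leq\widehat E_i+b_i$ and $\|v\|_i^2\geq E_i\to b_i$. Hence $\|u_l\|_l^2\to E_l$ for each $l\neq i$. Since $\|u_l\|_l^2\leq\mu_l|u_l|_p^p$, the sequence $u_l/|u_l|_p$ is minimizing for $S(\kappa_l)<S$. Along a subsequence, each $u_l$ with $l\neq i$ therefore converges in $H^1_0(\Omega)$ to a function that is positive in $\Omega$.

\emph{Case $N=3$.} Since $S(-\lambda_*)=S$, inequality \eqref{eq:excess} gives
\begin{equation}\label{eq:three}
c\int_\Omega u_j^\alpha v^\beta\leq S|v|_6^2-\|v\|_i^2\leq(|\kappa_i|-\lambda_*)|v|_2^2.
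\end{equation}
It also gives $|\nabla v|_2^2-S|v|_6^2\leq|\kappa_i||v|_2^2$. By the inequality of Brezis and Lieb \cite{bl}, the left-hand side here bounds the square of the weak $L^3$-norm of $v$, up to a constant. Consequently,
$$\int_Av^2\leq C|A|^{1/3}|v|_2^2\qquad\text{for every measurable }A\subset\Omega.$$
Take $A:=\{v>K\}\cup\{u_j<1/K\}$. If $K$ is fixed and large, then eventually $C|A|^{1/3}\leq\frac12$. Outside $A$ we have $v^2\leq K^{2-\beta+\alpha}u_j^\alpha v^\beta$, because $\beta\leq2$. Hence $|v|_2^2\leq C\int_\Omega u_j^\alpha v^\beta$. This contradicts \eqref{eq:three}, since $|\kappa_i|\to\lambda_*$.

\emph{Case $N=4$.} Apply Lemma \ref{lem:profile} to $v$. By Lemma \ref{lem:moser}, the components $u_l$, $l\neq i$, are uniformly bounded. So $f_j\leq o(1)+Cv^\beta$. Since $G_j1\leq C\delta$, \eqref{eq:hopf} and \eqref{eq:splitting} yield
$$u_j\geq c\delta-h,\qquad h:=CG_j(v^\beta).$$
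As $1<\beta<2$, we eventually have $|h|_1\leq C\int_\Omega v^\beta\leq C|v|_2^\beta\leq\eps$. For $0<\tau<\frac15$, the set $\{h>\eps^\tau\}$ then has measure at most $\eps^{1-\tau}=o(\eps^{4\tau})$. Thus Lemma \ref{lem:overlap}$(a)$ applies to $z=u_j$ with $\sigma=\tau$. Letting $\tau\to0$ gives $\beta\geq2$, a contradiction.
\end{proof}

\subsection{Systems with small linear terms}

\begin{proof}[Proof of Theorem \ref{thm:ratio}$(a)$]
We use induction on $M$, the case $M=1$ being known. Consider a sequence of coefficients with $\kappa_i\to0$ for all $i$, satisfying the conditions on the ratios. By Lemma \ref{lem:levels}$(c)$ and relabeling, it suffices to show that $E<\widehat E_M+b_M$ along a subsequence.

Let $(u_1,\ldots,u_{M-1})$ be a positive ground state of the system without the last component. By Lemma \ref{lem:profile}, along a subsequence, each $u_j$ concentrates at a single point $\bar\xi_j\in\overline\Omega$, and $|u_j|_2\leq e(\kappa_j)^{1-o(1)}$. Write $\theta_j:=\theta_{Mj}$. Fix $\eta'>0$ such that $(\theta_j+\eta)/(1+\eta')>\theta_j+\eta/2$ for all $j$. Fix a point $\xi\in\Omega$, different from all $\bar\xi_j$, with $\phi(\xi)<(1+\eta')\phi_0$. Set
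$$\eps:=e(\kappa_M)^{1+\eta'},\qquad w:=PU_{\eps,\xi}/|PU_{\eps,\xi}|_4.$$
Then \eqref{eq:fkk2} and the identity $e(\kappa_j)=e(\kappa_M)^{\kappa_M/\kappa_j}$ give
\begin{equation}\label{eq:gain}
\|w\|_M^2\leq S-c\eps^2,\qquad|u_j|_2\leq\eps^{\theta_j+\eta/2}.
\end{equation}

By Lemma \ref{lem:moser}, $u_j\leq C|u_j|_2$ on a small fixed ball centered at $\xi$. Outside this ball, $w\leq C\eps$. Moreover,
$$\int_\Omega(w+w^3)\leq C\eps,\qquad|w|_2^2\leq C\eps^2|\ln\eps|,\qquad\int_\Omega(u_j+u_j^3)\leq C|u_j|_2.$$
Setting $q_j:=\eps^{1+\theta_j+\eta/4}$, we obtain
\begin{equation}\label{eq:q}
\int_\Omega(u_jw+u_j^3w+u_jw^3)\leq Cq_j,\qquad\int_\Omega u_j^2w^2\leq Cq_j^2.
\end{equation}

Let $m_j:=\max\{\alpha_{Mj},\beta_{Mj}\}$ and $\tau_j:=q_j^{1/(m_j-1)}$. Since $(1+\theta_j)\frac{m_j}{m_j-1}=2$,
\begin{equation}\label{eq:cost}
\tau_jq_j=\tau_j^{2-m_j}q_j^2=q_j^{m_j/(m_j-1)}=o(\eps^2).
\end{equation}
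We truncate the functions against each other:
$$v_j:=(u_j-\tau_jw)^+,\qquad z:=\Big(w-\sum_{j<M}\tau_ju_j\Big)^+.$$
Where $v_j$ and $z$ are both positive, $\tau_j<u_j/w<1/\tau_j$. Hence
$$\int_\Omega v_j^{\alpha_{Mj}}z^{\beta_{Mj}}\leq\tau_j^{2-m_j}\int_\Omega u_j^2w^2=o(\eps^2).$$
We have $0\leq u_j-v_j\leq\tau_jw$ and $0\leq w-z\leq\sum\tau_ju_j$. So, by \eqref{eq:q} and \eqref{eq:cost}, the truncation changes the integrals of the squares and of the fourth powers by $o(\eps^2)$.

To estimate the gradients, write $-\Delta u_j=g_j-f_j$, with $g_j:=|\kappa_j|u_j+\mu_ju_j^3$ and $f_j\geq0$. Since $-\Delta w\geq0$, we have $\int f_jw\leq\int g_jw\leq Cq_j$. Therefore
\begin{align*}
|\nabla v_j|_2^2&=\int_\Omega\nabla(u_j-\tau_jw)\cdot\nabla v_j\leq\int_\Omega(g_j-f_j)v_j\leq|\nabla u_j|_2^2+\tau_j\int_\Omega f_jw,\\
|\nabla z|_2^2&=\int_\Omega(-\Delta w)z-\sum_j\tau_j\int_\Omega(g_j-f_j)z\leq|\nabla w|_2^2+\sum_j\tau_j\int_\Omega f_jw.
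\end{align*}
Both errors are $o(\eps^2)$. Lemma \ref{lem:test}, applied to the $v_j$'s and $z/|z|_4$, together with \eqref{eq:gain}, gives $E\leq\widehat E_M+b_M-c\eps^2+o(\eps^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ratio}$(b)$]
Suppose there is a sequence of positive ground states $u$ with $\kappa_l\to0$ and $\kappa_l/\kappa_j\leq\theta_{lj}-\eta$ for all $l\neq j$, and with $\kappa_j\to\bar\kappa\in(-\lambda_1(\Omega),0]$. Apply Lemma \ref{lem:profile} to each $u_l$, $l\neq j$. Along a subsequence, the largest of the resulting scales belongs to a fixed index $i$. Call this scale $\eps$, and set $\sigma_0:=\theta_{ij}-\eta\in(0,1)$.

By Lemma \ref{lem:levels}$(a)$, $E\leq E_j+\sum_{l\neq j}b_l$. Hence
\begin{equation}\label{eq:close}
\|u_j\|_j^2-E_j\leq\sum_{l\neq j}\big(b_l-\|u_l\|_l^2\big)\leq C\eps^2|\ln\eps|.
\end{equation}
Lemma \ref{lem:dual} then gives $|h_j|_4\leq\eps^{1-o(1)}$. We claim that
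\begin{equation}\label{eq:mass}
\int_\Omega u_j^3\delta\geq\eps^{\sigma_0+o(1)}.
\end{equation}

If $\bar\kappa<0$, then by \eqref{eq:close} the sequence $u_j/|u_j|_4$ is minimizing for $S(\bar\kappa)<S$. So $u_j$ has a positive limit along a subsequence, and \eqref{eq:mass} holds.

If $\bar\kappa=0$, Lemma \ref{lem:profile}$(c)$ for $u_i$ gives $e(\kappa_j)\geq e(\kappa_i)^{\sigma_0}\geq\eps^{\sigma_0+o(1)}$. By \eqref{eq:fkk1}, $b_j-E_j=e(\kappa_j)^{2+o(1)}$, which is much larger than $\eps^2|\ln\eps|$. So \eqref{eq:close} implies that $b_j-\|u_j\|_j^2\geq e(\kappa_j)^{2+o(1)}$. Now apply Lemma \ref{lem:profile} to $u_j$. By part $(a)$, its scale is at least $e(\kappa_j)^{1+o(1)}$, and part $(c)$ gives \eqref{eq:mass}.

By \eqref{eq:hopf} and \eqref{eq:mass}, $u_j\geq\eps^{\sigma_0+o(1)}\delta-h_j$. Lemma \ref{lem:overlap}$(b)$, with $v=u_i$ and $z=u_j$, yields $\sigma_0\geq\theta_{ij}$. This is a contradiction.
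\end{proof}

\subsection{Sign-changing solutions with low energy}

Let $N=4$ and $M=2$. After relabeling, $\alpha:=\beta_{12}\in(1,2)$ and $\beta:=\alpha_{12}\in(2,3)$. Let $D$ be the unit ball of $\r^3$, so that $\lambda_1(D)=\pi^2$. Take a smooth convex domain $\Omega$, symmetric under $x_1\mapsto-x_1$, with
$$(-\ell,\ell)\times D\subset\Omega\subset(-\ell-1,\ell+1)\times D.$$
Then $\lambda_1(\Omega)>\pi^2$. Let $S^+$ be the number $S(-\pi^2)$ for the half-domain $\Omega\cap\{x_1>0\}$. Testing with the first eigenfunction of $(0,\ell)\times D$ gives $S^+\leq C\ell^{-3/2}$. We fix $\ell$ so large that
$$A:=2(S^+)^2<S^2.$$
For large $n$, consider the admissible coefficients
\begin{equation}\label{eq:data}
\kappa_1=-\pi^2,\qquad\kappa_2=-n^{-2},\qquad\mu_1=n,\qquad\mu_2=1,\qquad\lambda_{12}=-n^{\frac\alpha2-1}.
\end{equation}
Note that $b_1=S^2/n$, $b_2=S^2$ and $E_2=S^2-O(n^{-2})$.

\begin{lemma}\label{lem:odd}
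For large $n$ there is a fully nontrivial solution with $4\cJ<S^2+A/n$.
\end{lemma}

\begin{proof}
We work in the space of pairs with $u_1$ odd and $u_2$ even in $x_1$. The arguments of \cite[Section 3]{cs} and Lemmas \ref{lem:relaxed} and \ref{lem:test} are unchanged in this space, and its critical points are solutions by symmetric criticality. Let $E'$ be the corresponding level.

On the symmetric Nehari set, $\|u_1\|_1^2\geq A/n$. The odd reflection $\omega$ of a scalar ground state on the half-domain satisfies $\|\omega\|_1^2=\mu_1|\omega|_4^4=A/n$, and $|\omega(x)|\leq C|x|$ near $0$. Let $w$ be a normalized bubble centered at $0$, with a fixed radial cut-off. For fixed $n$,
$$\|w\|_2^2\leq S-c\eps^2|\ln\eps|,\qquad\int_\Omega|\omega|^\alpha w^\beta\leq C\eps^{\min\{\beta,2\alpha\}}|\ln\eps|=o(\eps^2).$$
Lemma \ref{lem:test} gives $E'<S^2+A/n$.

Take the weak limit of a minimizing Palais--Smale sequence, as in Lemma \ref{lem:levels}$(c)$. It is a solution with $4\cJ\leq E'$. If its second component vanished, then $E'\geq A/n+b_2$. If its first component vanished, then $E'\geq b_1+E_2$, which exceeds $S^2+A/n$ for large $n$. Both are impossible.
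\end{proof}

\begin{lemma}\label{lem:nopositive}
For large $n$ there is no positive solution with $4\cJ\leq S^2+A/n$.
\end{lemma}

\begin{proof}
Suppose that such solutions $(u_1,u_2)$ exist along a sequence $n\to\infty$. Then $u:=\sqrt n\,u_1$ and $v:=u_2$ satisfy
\begin{alignat*}{2}
-\Delta u-\pi^2u&=u^3-f,&\qquad f&:=\alpha u^{\alpha-1}v^\beta,\\
-\Delta v-n^{-2}v&=v^3-g,&g&:=n^{-1}\beta u^\alpha v^{\beta-1}.
\end{alignat*}
Since $\|v\|_2^2\geq E_2$, we have $\|u\|_1^2\leq A+o(1)$ and $\|v\|_2^2\to S^2$.

\emph{Step 1: compactness of $u$.} Along a subsequence, $u\rightharpoonup u_0$ and $u\to u_0$ a.e. Then $y:=(u-u_0)^+\rightharpoonup0$ and $|\nabla y|_2^2\leq A+o(1)$. Testing $-\Delta u\leq\pi^2u+u^3$ with $y$ gives
$$|\nabla y|_2^2\leq|y|_4^4+o(1)\leq AS^{-2}|\nabla y|_2^2+o(1).$$
So $y\to0$ in $L^4$. Also $(u-u_0)^-\to0$ in $L^4$, by dominated convergence. Thus $u\to u_0$ in $L^4$, and $u_0\neq0$ because $|u|_4^2\geq S(-\pi^2)$. By Lemma \ref{lem:moser}, $u$ is uniformly bounded. Write $u=\widetilde u-h$, with $\widetilde u:=G_1(u^3)$ and $h:=G_1f$. Elliptic estimates and \eqref{eq:hopf} give
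\begin{equation}\label{eq:utilde}
|\nabla\widetilde u|\leq C,\qquad\widetilde u\geq c\delta.
\end{equation}

\emph{Step 2: the shape of $v$.} As $\|v\|_2^2\leq|v|_4^4$ and $\|v\|_2^2\to S^2$, the sequence $v$ is minimizing for the Sobolev inequality. By \cite{be}, its distance in $D^{1,2}(\r^4)$ to the family of bubbles tends to $0$. Let $U=U_{\eps,\xi}$ realize this distance up to a factor $2$. By \eqref{eq:boundary}, $\xi\in\Omega$ and $\eps\to0$. We claim that
\begin{equation}\label{eq:pointwise}
v\leq CU.
\end{equation}
We use the Kelvin transform, as in \cite{h}. Since $v\leq G_2(v^3)$, we have $v\leq z:=C|\cdot|^{-2}*v^3$, and so $-\Delta z\leq Cz^3$ in $\r^4$. After the rescaling that takes $U$ to $U_{1,0}$, the sequence $z$ converges in $D^{1,2}(\r^4)$. Its Kelvin transform $|x|^{-2}z(x/|x|^2)$ also converges and satisfies the same inequality. By Lemma \ref{lem:moser} both are uniformly bounded, and this proves \eqref{eq:pointwise}.

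Set $L:=|\ln\eps|$. Since $2<\beta<3$, \eqref{eq:pointwise} gives, for fixed $q>1$ close to $1$,
\begin{equation}\label{eq:errors}
|v|_2^2\leq C\eps^2L,\qquad n^{-2}|v|_{4/3}+|g|_{4/3}+|f|_q=o(\eps),\qquad\int_\Omega|x-\xi|f=o(\eps^2).
\end{equation}
In particular, $|h|_2\leq C|f|_q=o(\eps)$.

\emph{Step 3: a Pohozaev identity.} For $y$ vanishing on $\partial\Omega$, set
$$Zy:=y+(x-\xi)\cdot\nabla y,\qquad P(y):=\int_{\partial\Omega}|\partial_\nu y|^2(x-\xi)\cdot\nu.$$
By convexity, $P(y)\geq\delta(\xi)\int_{\partial\Omega}|\partial_\nu y|^2$. The functions $u,v,h$ belong to $W^{2,s}(\Omega)$ for all $s<\infty$. For such functions, integration by parts gives
$$\int_\Omega(-\Delta y)Zy=-\tfrac12P(y),\qquad\int_\Omega yZy=-|y|_2^2,\qquad\int_\Omega y^3Zy=0.$$
Moreover, $fZu+ngZv=\operatorname{div}\big((x-\xi)u^\alpha v^\beta\big)$. Multiplying the equation for $v$ by $Zv$, we get
$$n^{-2}|v|_2^2=\tfrac12P(v)+n^{-1}\int_\Omega fZu.$$
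The equation $-\Delta h-\pi^2h=f$ gives $\int fZh=-\frac12P(h)+\pi^2|h|_2^2\leq o(\eps^2)$. By \eqref{eq:utilde} and \eqref{eq:errors}, $\int fZ\widetilde u=\int f\widetilde u+o(\eps^2)$. Therefore
\begin{equation}\label{eq:pohozaev}
\tfrac12P(v)+n^{-1}\int_\Omega f\widetilde u\leq Cn^{-2}\eps^2L+o(\eps^2).
\end{equation}

\emph{Step 4: conclusion.} We use the stability theorem for one bubble \cite{cfm,fg}. It states that, if $v\geq0$ and $\frac12S^2\leq|\nabla v|_2^2\leq\frac32S^2$, then the distance from $v$ to the family of bubbles is at most a constant times the norm of $\Delta v+v^3$ in the dual of $D^{1,2}(\r^4)$. In $\r^4$,
$$\Delta v+v^3=g-n^{-2}v+|\partial_\nu v|\,\mathcal H^3\llcorner\partial\Omega.$$
So \eqref{eq:boundary}, the trace inequality and \eqref{eq:errors} yield
\begin{equation}\label{eq:stability}
\frac{c\,\eps^2}{\delta(\xi)^2}\leq|\nabla(v-U)|_2^2\leq\frac{CP(v)}{\delta(\xi)}+o(\eps^2).
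\end{equation}
Combining this with \eqref{eq:pohozaev}, and recalling that $\delta(\xi)$ is bounded, we obtain $c\leq1/\delta(\xi)\leq Cn^{-2}L$. Thus $\delta(\xi)\geq c/L$, and the term $o(\eps^2)$ in \eqref{eq:pohozaev} can be absorbed. Now \eqref{eq:pohozaev} and \eqref{eq:stability} give
$$|\nabla(v-U)|_2^2\leq C\eps^2L^2,\qquad\alpha\int_\Omega u^\alpha v^\beta+\|h\|_1^2=\int_\Omega f\widetilde u\leq C\eps^2L.$$
Since $u\geq c\delta-h$, Lemma \ref{lem:overlap}$(b)$ applies with $z=u$ and $\sigma_0=0$. It yields $0\geq1-2/\beta$, which contradicts $\beta>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nodal}]
Take the coefficients \eqref{eq:data} with $n$ large, and combine Lemmas \ref{lem:odd} and \ref{lem:nopositive}.
\end{proof}

\end{document}
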